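\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Projective freeness and Hermiteness]{A short proof of the
Brudnyi--Sasane criterion for projective freeness and Hermiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Projective free rings, Hermite rings, algebras of continuous
functions, Banach algebras, \v{C}ech cohomology, trivial shape}
\subjclass[2020]{Primary 46J10; Secondary 13C10, 55S35.}

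\begin{abstract}
The paper gives a short proof of the theorem of Brudnyi and Sasane that
derives Hermiteness and projective freeness of $C(X)$ from the vanishing of
\v{C}ech cohomology groups. Columns and idempotent matrices are read as maps
into spheres and Grassmannians, and one lemma, proved in full, shows that
these maps are null-homotopic. Characteristic classes and the classification
of vector bundles are not needed. The argument also covers paracompact spaces
and answers a question of the same authors. Their theorem on tensor products
with algebras of class $\mathscr C$ is given a short proof as well.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns a cohomological test for two properties of function
algebras. A commutative unital ring $R$ is called {\em projective free} when
all its finitely generated projective modules are free. It is called
{\em Hermite} when this is required only of those modules $M$ that are
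{\em stably free}, meaning that $M\oplus R^k$ is free for some $k$. Both
properties can be expressed by matrices. The first asks that the range of each
idempotent matrix over $R$ have a basis, and the second that each
left-invertible column be the first column of an invertible matrix.

Extending \cite[Theorem~5]{Tol} and \cite[Corollary~1.4]{BS09}, Brudnyi and
Sasane \cite[Theorem~2.8]{BS} proved that $C(X)$ is Hermite if $X$ has the
homotopy type of a projective limit of finite-dimensional compact spaces with
no integral cohomology above degree four. They also proved that $C(X)$ is
projective free if, moreover, these spaces are connected and have no
cohomology in degrees two and four. Their criteria for Stein algebras and
Banach algebras rest on this theorem.

The proof in \cite{BS}, the only one of the full statement known to us, turns
modules into vector bundles by the Swan--Vaserstein theorem and descends the
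bundles to the nerve of a covering. There they are trivialised over the
$4$-skeleton by means of Chern classes, a splitting theorem, and the
classification of rank two bundles over $4$-dimensional complexes. A homotopy
theorem of Hu \cite{Hu48} is then quoted to finish. The paracompact case
requires, in addition, a comparison of the cohomology of $X$ with that of its
Stone--\v{C}ech compactification.

We dispense with the steps involving vector bundles and with the
compactification, and we prove the case of Hu's theorem that remains.
A left-invertible column of length $n$ over $C(X)$ is, after normalisation,
a map $X\to S^{2n-1}$. If $n\le 2$, a formula completes it. If $n\ge 3$, the
homotopy groups of the sphere begin in degree at least five, where the
cohomology has already ended, and so the map is null-homotopic. An idempotent
matrix is handled in the same way, with a Grassmannian as the target.

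The ingredients have a history. Nica \cite[Proposition~5.7]{Nic} used the
reduction to columns of length at least three to show that $C(X)$ is Hermite
for compact $X$ of covering dimension at most four. Lemma~\ref{null} below is a
case of Eilenberg's obstruction theory \cite{Eil}, carried over to \v{C}ech
cohomology by Hu \cite{Hu48} (see also Kodama \cite{Kod}), and
Lemma~\ref{limit} is a standard continuity property. Our contribution is the
observation that these suffice for the whole theorem.

The criterion is proved in \S2, together with its paracompact version and an
example answering the question that ends \cite[\S2]{BS}. In \S3 we record the
consequence for Banach algebras. In \S4, which does not depend on \S2, we
shorten the proof of the other principal result of \cite{BS}, on the class
$\mathscr C$.

\section{Algebras of continuous functions}

Spaces are nonempty, maps are continuous, and $C(X)$ is the algebra of all maps
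$X\to\mC$. The symbol $\simeq$ denotes homotopy, and $[X,Y]=0$ means that every
map $X\to Y$ is homotopic to a constant. This condition depends only on the
homotopy type of $X$. We write $H^k(X,G)$ for \v{C}ech cohomology, $K^k$ for the
$k$-skeleton of a simplicial complex $K$ (with the weak topology), and
$\Gr_r(\mC^n)$ for the Grassmannian of $r$-dimensional subspaces of $\mC^n$.

We use three textbook facts.

\smallskip

\noindent (A) {\em Lifting.} A fibre bundle over a compact manifold has the
homotopy lifting property for all spaces \cite[Chap.~2, \S7]{Spa}. Hence every
null-homotopic map into its base lifts to the total space.

\smallskip

\noindent (B) {\em Low homotopy groups.} We have $\pi_k(S^m)=0$ for $k<m$. If
$r\ge1$ and $n\ge r+3$, the manifold of orthonormal $r$-frames in $\mC^n$ is
$6$-connected, so $\pi_k(\Gr_r(\mC^n))\cong\pi_{k-1}(U(r))$ for $1\le k\le 6$.
For $k=1,2,3$ these groups are $0,\mZ,0$; see \cite[\S25]{Ste}.

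\smallskip

\noindent (C) {\em Homotopy addition.} Let $Y$ be simply connected,
$y_0\in Y$, and $k\ge2$. A map $g:K^k\to Y$ equal to $y_0$ on $K^{k-1}$
determines an element $c_g(\sigma)\in\pi_k(Y)$ for each oriented $k$-simplex
$\sigma$, and thus a cochain $c_g$. The class of $g$ on the boundary of a
$(k+1)$-simplex $s$ is the signed sum $c_g(\partial s)$ of its classes on the
faces \cite[Chap.~7, \S5]{Spa}. So $g$ extends over $s$ if and only if
$c_g(\partial s)=0$.

\smallskip

First we reduce the two algebraic properties to statements about maps.

\begin{proposition}\label{algebra}
Let $X$ be a topological space.
\begin{enumerate}
\item If $[X,S^{2n-1}]=0$ for all $n\ge3$, then $C(X)$ is Hermite.
\item If $X$ is connected and $[X,\Gr_r(\mC^n)]=0$ for all $r\ge1$ and
$n\ge r+3$, then $C(X)$ is projective free.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=C(X)$.

(1) Free summands can be removed one at a time, so it suffices to show that
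$M$ is free whenever $M\oplus R\cong R^n$. In that case $M\cong R^n/Ra$ for a
left-invertible column $a$. As $a$ has no zeros, we may divide it by its
Euclidean norm and assume that $a:X\to S^{2n-1}$. There is a map $S:X\to U(n)$
with first column $a$. Indeed, for $n=1$ and $n=2$ take
\[
S=(a_1)\qquad\text{and}\qquad
S=\begin{pmatrix}a_1&-\bar a_2\\ a_2&\bar a_1\end{pmatrix},
\]
and for $n\ge3$ apply (A) to the bundle $U(n)\to S^{2n-1}$. The columns of $S$
form a basis of $R^n$, so $M\cong R^{n-1}$.

(2) Let $M=PR^n$, where $P$ is an idempotent matrix. The rank of $P(x)$ equals
its trace, so it is continuous in $x$ and hence is a constant $r$. We may assume
that $r\ge1$ and, replacing $P$ by $P\oplus0_3$, that $n\ge r+3$. By (A), the map
$x\mapsto\ran P(x)\in\Gr_r(\mC^n)$ lifts to a map $S:X\to U(n)$ whose first $r$
columns are an orthonormal basis of $\ran P(x)$ at each $x$. These columns are
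then a basis of $M=\{v\in R^n: v(x)\in\ran P(x)\text{ for all }x\}$.
\end{proof}

In the next two lemmas $Y\subset\mR^N$ is a compact smooth submanifold. Fix
$\varepsilon>0$ for which there is a retraction $\rho:W\to Y$ of the open
$\varepsilon$-neighbourhood $W$ of $Y$. For maps $f$ into $Y$ and $u$ into
$\mR^N$ with a common domain, the homotopy $\rho((1-t)f+tu)$ shows that
\begin{equation}\label{near}
|u-f|<\varepsilon\ \text{ everywhere}\quad\Longrightarrow\quad
f\simeq\rho\circ u .
\end{equation}

We also recall how \v{C}ech cohomology is defined. Let $X$ be paracompact
Hausdorff with covering dimension at most $d$. By a {\em covering} we mean a
locally finite open covering $\alpha$ whose nerve $K_\alpha$ has dimension at
most $d$. Every open covering has such a refinement, which can be taken finite
if $X$ is compact. A partition of unity subordinate to $\alpha$ gives a map
$\phi_\alpha:X\to K_\alpha$. If $\beta$ refines $\alpha$, assigning to each
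member of $\beta$ a member of $\alpha$ containing it gives a simplicial map
$p:K_\beta\to K_\alpha$, and $p\circ\phi_\beta\simeq\phi_\alpha$ by a linear
homotopy. The group $H^k(X,G)$ is the direct limit of the groups
$H^k(K_\alpha,G)$ under the maps $p^*$.

\begin{lemma}\label{null}
Let $X$ be a finite-dimensional paracompact Hausdorff space and let $Y$ be
simply connected. If $H^k(X,\pi_k(Y))=0$ for all $k\ge2$, then $[X,Y]=0$.
\end{lemma}

\begin{proof}
Fix $f:X\to Y$ and $y_0\in Y$. We show by induction on $k\ge1$ that there are a
covering $\alpha$ and a map $g:K_\alpha\to Y$ with
\begin{equation}\label{induct}
f\simeq g\circ\phi_\alpha\qquad\text{and}\qquad g=y_0\ \text{ on }K_\alpha^k .
\end{equation}
For $k\ge d$ this proves the lemma. By the homotopy extension property of
$(K_\alpha,K_\alpha^k)$, it is enough at each step to make $g|_{K_\alpha^k}$
null-homotopic.

For $k=1$, choose $\alpha$ so that $f(U)$ has diameter less than $\varepsilon$
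for all $U\in\alpha$. Let $\ell:K_\alpha\to\mR^N$ be affine on simplices and
send each vertex $U$ to a point of $f(U)$. If $x\in U_0\cap\dots\cap U_m$, then
$\ell$ maps the simplex $[U_0,\dots,U_m]$ into the open $\varepsilon$-ball about
$f(x)$. So $g=\rho\circ\ell$ is defined, and $f\simeq g\circ\phi_\alpha$ by
\eqref{near}. Since $Y$ is simply connected, $g|_{K_\alpha^1}$ is
null-homotopic.

Let $k\ge2$ and let \eqref{induct} hold for $k-1$. By (C), $c_g$ is a cocycle.
As $H^k(X,\pi_k(Y))=0$, there is a refinement $\beta$ for which
$p^*c_g=c_{g\circ p}$ is a coboundary. Replacing $(\alpha,g)$ by
$(\beta,g\circ p)$, we may assume that $c_g(\sigma)=b(\partial\sigma)$ for a
$(k-1)$-cochain $b$ and all $k$-simplices $\sigma$.

Now we extend $g|_{K_\alpha^k}$ over the cone $v*K_\alpha^k$ with a new vertex
$v$. On $v*K_\alpha^{k-2}$ take the constant $y_0$. For each $(k-1)$-simplex
$\tau$, take on $v*\tau$ a map that equals $y_0$ on the boundary and represents
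$b(\tau)$. This defines a map $h$ on the $k$-skeleton of the cone, and for each
$k$-simplex $\sigma$ of $K_\alpha$,
\[
c_h\bigl(\partial(v*\sigma)\bigr)=c_h(\sigma-v*\partial\sigma)
=c_g(\sigma)-b(\partial\sigma)=0 .
\]
By (C), $h$ extends over the whole cone. Hence $g|_{K_\alpha^k}$ is
null-homotopic.
\end{proof}

\begin{lemma}\label{limit}
Let $Z=\varprojlim X_i$ be the limit of a projective system of compact Hausdorff
spaces. If $[X_i,Y]=0$ for all $i$, then $[Z,Y]=0$.
\end{lemma}

\begin{proof}
Let $q_i:Z\to X_i$ and $q_{ij}:X_j\to X_i$, $j\ge i$, be the projections, and
let $f:Z\to Y$. The real functions on $Z$ that factor through some $q_i$ form a
unital algebra separating points. By the Stone--Weierstrass theorem, there are
$i$ and $u:X_i\to\mR^N$ with $|u\circ q_i-f|<\varepsilon$. The compact sets
\[
\{x\in X_j: u(q_{ij}(x))\notin W\},\qquad j\ge i,
\]
thus form a projective system with empty limit, so one of them is empty. For
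that $j$, the map $g=\rho\circ u\circ q_{ij}:X_j\to Y$ is defined. It is
null-homotopic by hypothesis, and $f\simeq g\circ q_j$ by \eqref{near}.
\end{proof}

We can now prove the main result.

\begin{theorem}[{\cite[Theorem~2.8]{BS}}]\label{main}
Let a topological space $X$ be homotopy equivalent to $\varprojlim X_i$, where
each $X_i$ is compact, Hausdorff and of finite covering dimension, and
$H^k(X_i,\mZ)=0$ for $k\ge5$.
\begin{enumerate}
\item The algebra $C(X)$ is Hermite.
\item If, moreover, each $X_i$ is connected and $H^2(X_i,\mZ)=H^4(X_i,\mZ)=0$,
then $C(X)$ is projective free.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=5$ in case (1) and $m=4$ in case (2), so that $H^k(X_i,\mZ)=0$ for
$k\ge m$. Then, for every abelian group $G$,
\begin{equation}\label{coeff}
H^k(X_i,G)=0,\qquad k\ge m .
\end{equation}
For $G=\mZ/q\mZ$ this follows from the exact sequence
\[
H^k(X_i,\mZ)\to H^k(X_i,\mZ/q\mZ)\to H^{k+1}(X_i,\mZ).
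\]
It therefore holds for finitely generated $G$, and then for all $G$, because a
cocycle on a finite nerve takes values in a finitely generated subgroup.

In case (1) let $Y=S^{2n-1}$ with $n\ge3$; then $\pi_k(Y)=0$ for $k\le4$. In
case (2) let $Y=\Gr_r(\mC^n)$ with $r\ge1$ and $n\ge r+3$; then
$\pi_1(Y)=\pi_3(Y)=0$ and $H^2(X_i,\pi_2(Y))=H^2(X_i,\mZ)=0$. In view of
\eqref{coeff}, Lemma~\ref{null} gives $[X_i,Y]=0$ in both cases, and
Lemma~\ref{limit} gives $[X,Y]=0$. In case (2), Lemma~\ref{limit} with the
two-point target $S^0$ also shows that $X$ is connected.
Proposition~\ref{algebra} completes the proof.
\end{proof}

The paracompact version has the same proof.

\begin{theorem}[{\cite[Theorem~2.9]{BS}}]\label{para}
For a finite-dimensional paracompact Hausdorff space $X$, the algebra $C(X)$ is
Hermite if $H^k(X,\mZ)=0$ for $k\ge5$. It is projective free if $X$ is connected
and $H^k(X,\mZ)=0$ for $k=2$ and for $k\ge4$.
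\end{theorem}

\begin{proof}
For finitely generated $G$, the proof of \eqref{coeff} does not use compactness
and so applies to $X$. By Serre's theorem, the homotopy groups of a compact
simply connected manifold are finitely generated \cite[Chap.~9, \S6]{Spa}. Hence
Lemma~\ref{null} and Proposition~\ref{algebra} apply as before.
\end{proof}

The criterion for Stein algebras \cite[Theorem~3.2]{BS} is deduced there from
this theorem by way of Grauert's Oka principle. We leave that deduction as it is.

Brudnyi and Sasane ask whether $C(X)$ can be Hermite for a Hausdorff space $X$
with nonzero integral cohomology in some degree $k\ge5$. Lemma~\ref{null} shows
that it can.

\begin{example}
Let $X$ be obtained by attaching a $5$-cell to $S^4$ by a map of degree $3$. The
groups $H^4(X,G)$ and $H^5(X,G)$ are the kernel and the cokernel of
multiplication by $3$ on $G$, and all other groups of positive degree vanish. In
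particular, $H^5(X,\mZ)=\mZ/3\mZ$. Let $Y=\Gr_r(\mC^n)$ be as in (B). Then
$\pi_4(Y)\cong\pi_3(U(r))$ is $0$ or $\mZ$, and $\pi_5(Y)\cong\pi_4(U(r))$ is $0$
or $\mZ/2\mZ$; see \cite[\S25]{Ste}. Thus $H^k(X,\pi_k(Y))=0$ for all $k\ge2$. By
Lemma~\ref{null} and Proposition~\ref{algebra}(2), $C(X)$ is projective free, and
hence Hermite.
\end{example}

\section{Commutative unital complex Banach algebras}

Let $A$ be a commutative unital complex Banach algebra with maximal ideal space
$M(A)$. As in \cite{BS}, we pass from $C(M(A))$ to $A$ by a classical result.

\begin{Theorem}[{Novodvorskii--Taylor; \cite{Nov}, \cite[\S7.5]{Tay}}]
Extension of scalars along the Gelfand transform $A\to C(M(A))$ is bijective on
isomorphism classes of finitely generated projective modules.
\end{Theorem}

\begin{corollary}[{see \cite[Theorem~4.1]{BS}}]
If $X=M(A)$ satisfies the hypotheses of part {\rm(1)} of Theorem~\ref{main},
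then $A$ is Hermite. If it satisfies those of part {\rm(2)}, then $A$ is
projective free.
\end{corollary}

\begin{proof}
Extension of scalars preserves freeness and stable freeness. By the injectivity
in the theorem just quoted, a finitely generated projective $A$-module whose
extension is free is itself free. Now apply Theorem~\ref{main}.
\end{proof}

\section{The class $\mathscr C$}

A space has {\em trivial shape} if all maps from it into absolute neighbourhood
retracts (ANRs) are null-homotopic. The class $\mathscr C$ of \cite{BS} consists
of the commutative unital complex Banach algebras whose maximal ideal spaces
have trivial shape.

Let $D$ be a commutative unital complex Banach algebra, and let $A$ and $B$ be
closed subalgebras that contain its unit and together generate a dense
subalgebra. Assume that, for some constant $c$,
\begin{equation}\label{cross}
\Bigl\|\sum_k\xi(b_k)a_k\Bigr\|\le c\,\Bigl\|\sum_k b_ka_k\Bigr\|
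\end{equation}
for all $\xi\in M(B)$ and all finite families $a_k\in A$, $b_k\in B$. The
projective tensor product $D=B\widehat\otimes_\pi A$ is an example.

\begin{theorem}[{\cite[Theorem~5.2]{BS}}]
If $A\in\mathscr C$, then extension of scalars from $B$ to $D$ is bijective on
isomorphism classes of finitely generated projective modules.
\end{theorem}

We keep from \cite{BS} the identification of $M(D)$ and the idea of mapping
$M(A)$ into a function space. Our function space is the set of idempotents of a
Banach algebra, which is well known to be an ANR (cf.\ \cite{Rae}). This choice
removes the need to approximate $M(B)$ by polyhedra.

\begin{proof}
Put $Z=M(A)$ and $R=C(M(B))$. Restriction of characters is a continuous
injection $M(D)\to M(B)\times Z$. It is onto: for $(\xi,\eta)\in M(B)\times Z$,
the rule $\sum b_ka_k\mapsto\sum\xi(b_k)\eta(a_k)$ is well defined and bounded by
\eqref{cross}, and so extends to a character of $D$. By compactness the
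restriction map is a homeomorphism, whence $C(M(D))=C(Z,R)$. By the
Novodvorskii--Taylor theorem, it suffices to prove the assertion for the
inclusion of the constants $R\to C(Z,R)$. Evaluation at a point of $Z$ is a left
inverse of this inclusion, which gives injectivity.

For surjectivity, regard an idempotent $n\times n$ matrix $P$ over $C(Z,R)$ as a
map from $Z$ into the set $E$ of idempotents of the Banach algebra $M_n(R)$. The
elements of $M_n(R)$ whose spectra miss the line
$\operatorname{Re}\lambda=\frac12$ form an open set. The Riesz projection for the
part of the spectrum to the right of this line retracts that set onto $E$. A
retract of an open subset of a Banach space is an ANR \cite{Hu65}, so $P$ is
homotopic in $E$ to a constant.

Since $Z$ is compact, this homotopy is a norm-continuous path of idempotents in
$M_n(C(Z,R))$. An idempotent $e'$ close enough to an idempotent $e$ is similar to
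it, because $w=1+(e'-e)(2e-1)$ is then invertible and $we=e'w$. Hence $P$ is
similar to a constant matrix, and its range is isomorphic to a module extended
from $R$.
\end{proof}

\end{document}
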